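\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The Newton polygon variant of Hilbert's 16th problem]{On the Newton polygon variant of\\ Hilbert's 16th problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a planar polynomial vector field whose Newton polygon has normalized area $V\geqslant1$ has at most $\HH(1300\sqrt V)$ limit cycles, whatever its degree. Here $\HH$ is the Hilbert number. This answers a question of Gasull and Santana. Bounding limit cycles by the number $g$ of interior lattice points of the Newton polygon is, for $g\geqslant1$, equivalent to Hilbert's problem in degree of order $\sqrt g$. For $g=0$ there is no bound.
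\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{Sec1}

The second part of Hilbert's $16$th problem asks how many limit cycles, that is, isolated periodic orbits, a planar polynomial vector field can have. We write $\pi(X)$ for the number of limit cycles of $X=(P,Q)$ and, for real $n\geqslant1$,
\[\HH(n)=\sup\{\pi(X)\colon \deg X\leqslant n\}.\]
Smale \cite{Smale} asked whether $\HH(n)$ is bounded by a power of $n$. For three decades the best lower bounds had the order $n^2\ln n$ found by Christopher and Lloyd \cite{CL}. This order was recently improved by Qin and Sun \cite{QS}, by Liu, Qin and Sun \cite{LQS}, and by Lundberg \cite{Lun}, who proved that $\HH(n)\geqslant\lfloor n/12\rfloor^4$ for $n\geqslant24$. In the other direction, the preprint \cite{OAI} announces that $\HH(n)<\infty$ for every $n$.

The degree is a crude measure of complexity. Following \cite{BCG}, Gasull and Santana \cite{GS} replaced it by the number $m$ of monomials and proved that the resulting supremum $\HH^M(m)$ grows at least quadratically. At the end of their paper they proposed a second variant, suggested by their referees and modelled on the toric form of Harnack's theorem. It asks for the number of limit cycles as a function of the Newton polygon, and in particular of the number of lattice points in its interior. Both variants concern families of unbounded degree, so the finiteness of $\HH(n)$ does not by itself give a bound for either. In this paper we settle the second variant in terms of $\HH$.

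Every polynomial vector field can be written uniquely as
\[X=\sum_{\alpha}x^{\alpha_1}y^{\alpha_2}\left(a_\alpha\, x\frac{\partial}{\partial x}+b_\alpha\, y\frac{\partial}{\partial y}\right),\qquad \alpha\in\Z^2,\quad \alpha_1,\alpha_2\geqslant-1.\]
Its \emph{support} is $S(X)=\{\alpha\colon(a_\alpha,b_\alpha)\neq(0,0)\}$ and its \emph{Newton polygon} $N(X)$ is the convex hull of $S(X)$. Let $g(X)$ be the number of points of $\Z^2$ in the interior of $N(X)$. Let $\Lambda(X)\subset\Z^2$ be the group generated by the differences of elements of $S(X)$. The \emph{normalized area} of $X$ is the integer
\[V(X)=\frac{2\operatorname{Area}N(X)}{[\Z^2:\Lambda(X)]},\]
with $V(X)=0$ if $S(X)$ lies on a line. Our main result is the following.

\begin{theorem}\label{Main1}
Let $X$ be a planar polynomial vector field of any degree. If $V(X)=0$, then $X$ has no limit cycles. Otherwise,
\[\pi(X)\leqslant\HH\big(1300\sqrt{V(X)}\big).\]
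\end{theorem}

A field of degree $n$ has $V(X)\leqslant(n+1)^2$, so the bound is optimal apart from the constant $1300$. It also gives information for long and thin polygons. For instance, a classical Li\'enard system of degree $d$ has $V(X)\leqslant4(d+1)$, and hence at most $\HH(2600\sqrt{d+1})$ limit cycles.

To state the answer to the question of \cite{GS}, put
\[\HH^N(0)=\sup\{\pi(X)\colon g(X)=0\},\qquad \HH^N(g)=\sup\{\pi(X)\colon1\leqslant g(X)\leqslant g\}\quad(g\geqslant1).\]

\begin{theorem}\label{Main2}
We have $\HH^N(0)=\infty$. Moreover,
\[\HH\big(\sqrt g-2\big)\leqslant\HH^N(g)\leqslant\HH\big(3900\sqrt g\big),\]
where the upper bound holds for $g\geqslant1$ and the lower bound for $g\geqslant9$.
\end{theorem}

Thus $\HH^N$ is polynomially bounded on $g\geqslant1$ if, and only if, Smale's question has a positive answer. By \cite{Lun}, it grows at least like $g^2$.

Theorems~\ref{Main1} and~\ref{Main2} are unconditional. Only the next corollary uses the result announced in \cite{OAI}, which we state as a hypothesis.

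\begin{corollary}\label{Coro1}
Suppose that $\HH(n)<\infty$ for every $n$. Then the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $\HH^N(g)$ is finite if, and only if, $g\geqslant1$.
\item Given a finite set $S_0\subset\Z^2$, there is a single bound for $\pi(X)$ over all the fields $X$ whose support is contained in the image of $S_0$ under some invertible real affine map.
\end{enumerate}
\end{corollary}

Statement (ii) is a partial finiteness theorem for the monomial problem. The size of the exponents is irrelevant, and only the affine relations among them matter. We do not decide whether $\HH^M(m)$ itself is finite. See Section~\ref{Sec4}.

Gasull and Santana also suggested that the lattice points of $N(X)$ should bound the number of period annuli of a Hamiltonian field. By a period annulus we mean a maximal connected open set filled with periodic orbits. Such a bound holds for all fields and is explicit.

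\begin{theorem}\label{Main3}
If $V(X)\geqslant1$, then $X$ has at most $75\,V(X)$ period annuli. If $g(X)\geqslant1$, then it has at most $675\,g(X)$. Hamiltonian fields with $g(X)=0$ can have arbitrarily many period annuli.
\end{theorem}

Table~\ref{Table1} summarizes these results.

\begin{table}[h]
\caption{Summary of the bounds. The degree is arbitrary in every row.}\label{Table1}
\begin{tabular}{c c c}
\hline
Family & Limit cycles & Period annuli \\
\hline
$1\leqslant V(X)\leqslant V$ & at most $\HH(1300\sqrt V)$ & at most $75V$ \\
$1\leqslant g(X)\leqslant g$ & at most $\HH(3900\sqrt g)$ & at most $675g$ \\
$g(X)=0$ & unbounded & unbounded \\
\hline
\end{tabular}
\end{table}

The proof of Theorem~\ref{Main1} starts with a monomial change of variables, like those used in \cite{GS}, which makes the Newton polygon small. Two difficulties remain. First, this change is a diffeomorphism only on each open quadrant. It usually collapses the coordinate axes, and so destroys the cycles that cross them. We cut thin bands around the axes out of the plane and reassemble the four quadrants into a piecewise polynomial field. We then turn this field into a polynomial one, by a rational version of the regularization of Sotomayor and Teixeira \cite{ST} whose degree does not depend on the accuracy required.

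Second, a thin polygon leads to degree of order $V$ rather than $\sqrt V$. Here we use an idea of Lundberg \cite[Lemma~6]{Lun}, who lowers degrees by placing the dynamics close to the curve $y=x^k$ and trading $x^k$ for $y$. As in \cite{GS2}, semistable cycles are handled with the rotated families of Duff \cite{Duff}.

The closest earlier results that we know are constructions of lower bounds. Itenberg and Shustin \cite{IS} glue vector fields along a subdivision of a Newton polygon, and Liu, Qin and Sun \cite{LQS} realize compositions of $L$ power maps as limits of return maps in degree $O(\sqrt L)$.

The paper is organized as follows. Section~\ref{Sec2} collects the facts on persistence of cycles that we need. The theorems are proved in Section~\ref{Sec3}. Section~\ref{Sec4} discusses what remains open.

\section{Persistence of limit cycles}\label{Sec2}

A \emph{grid field} $Y$ consists of finitely many vertical and horizontal lines in the $(s,t)$-plane, together with a polynomial vector field on each of the open cells that they determine. It has \emph{bidegree at most $(a,b)$} if the components of all these fields have degree at most $a$ in $s$ and at most $b$ in $t$.

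A point is \emph{regular} if $Y$ agrees near it with a Lipschitz field. For a $C^1$ field every point is regular. A point $p$ on a grid line is a \emph{crossing point} if, near $p$, the field $Y$ equals one polynomial field on one side of the line and another one on the other side, and both fields are transversal to the line at $p$ and point to the same side. Orbits through regular and crossing points are unique and depend continuously on the initial condition.

Let $Y$ be a $C^1$ field or a grid field. A \emph{ring} of $Y$ consists of a compact analytic arc $\Sigma$ of regular points, transversal to $Y$, and a compact subarc $J$ of its interior, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The forward orbit of each point of $J$ returns to $\Sigma$. Until its first return it meets only regular and crossing points, and the first return is an interior point of $\Sigma$.
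\item The displacement map, that is, the return map minus the identity, has opposite signs at the two ends of $J$.
\end{enumerate}
The \emph{trace} of the ring is the union of $\Sigma$ and of the orbit arcs in (a). It is compact. Rings are \emph{disjoint} if their traces are disjoint. Rings are preserved by analytic changes of coordinates and by multiplication of the field by a positive function.

\begin{lemma}\label{LemRing}
Suppose that $Y$ has $N$ disjoint rings.
\begin{enumerate}[label=(\roman*)]
\item If $Y$ is analytic, then it has at least $N$ limit cycles.
\item Let $Y_k$ be $C^1$ fields defined on a neighborhood of the traces, converging to $Y$ locally uniformly on the set of regular points. Suppose that each crossing point of the traces has a neighborhood on which, for large $k$, the fields $Y_k$ are uniformly bounded and their components normal to the grid line are bounded away from zero. Then $Y_k$ has $N$ disjoint rings for large $k$, with traces as close as we wish to those of $Y$.
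\end{enumerate}
\end{lemma}

\begin{proof}
In (i) each displacement map is analytic and changes sign, so it has an isolated zero.

For (ii), let $z_k\to z\in J$. The orbit arc of $z$ has finitely many crossing points. Between them, the $Y_k$-orbit of $z_k$ converges to it by Gronwall's inequality. At a crossing point the normal component of $Y_k$ has the same sign as that of $Y$. The orbit therefore traverses a layer of width $\eta$ around the grid line in time $O(\eta)$, and moves by $O(\eta)$, uniformly in $k$. Letting $k\to\infty$ and then $\eta\to0$, we see that the orbit arcs and their first returns converge. Since $J$ is compact, the convergence is uniform on $J$. Hence (a) and (b) persist, and the traces stay disjoint.
\end{proof}

The next lemma is the usual argument with rotated fields \cite{Duff}.

\begin{lemma}\label{LemRot}
Let $\gamma_1,\dots,\gamma_N$ be limit cycles of an analytic field $X$. Let $T$ be a $C^1$ field such that $\det(X,T)\geqslant0$, with strict inequality at some point $p_i$ of each $\gamma_i$. Then, for some $\varepsilon$, the field $X+\varepsilon T$ has at least $N/2$ disjoint rings. Their traces can be taken as close as we wish to the cycles $\gamma_i$, and their arcs $\Sigma$ as close as we wish to the points $p_i$.
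\end{lemma}

\begin{proof}
Let $d_i(h,\varepsilon)$ be the displacement map of $X+\varepsilon T$ on a short transversal segment through $p_i$, where $h=0$ corresponds to $p_i$. Choose a small $h_i>0$ with $d_i(h_i,0)\neq0$. We have $d_i(0,0)=0$. By the variational equation, $\partial_\varepsilon d_i(0,0)$ is a nonzero multiple of
\[\int_0^{\tau_i}\exp\left(-\int_0^\tau\operatorname{div}X\right)\det(X,T)\,d\tau>0,\]
where the integrals are taken along $\gamma_i$ and $\tau_i$ is its period. So, for each $i$, one of the two signs of $\varepsilon$ gives $d_i(0,\varepsilon)\,d_i(h_i,\varepsilon)<0$ when $|\varepsilon|$ is small. One sign works for at least half of the indices.
\end{proof}

Finally, we recall the replication inequality of \cite{CL,EKM}:
\begin{equation}\label{Cheb}
\HH(kn+k-1)\geqslant k^2\,\HH(n),\qquad k,n\in\Z_{>0}.
\end{equation}
To obtain it, move finitely many limit cycles of $(P,Q)$ into the square $(-1,1)^2$. Then pull the field back by $(T_k(x),T_k(y))$, where $T_k$ is the Chebyshev polynomial, and multiply it by $T_k'(x)T_k'(y)$. Each cycle has $k^2$ copies.

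\section{Proof of the main results}\label{Sec3}

We begin with two lemmas that turn a grid field into a polynomial field of controlled degree.

\begin{lemma}\label{LemSmooth}
Let $Y$ be a grid field of bidegree at most $(a,b)$, with at most $K$ lines in each direction and with $N$ disjoint rings. Then some polynomial field of bidegree at most
\[\big((K+1)(a+3),\,(K+1)(b+3)\big)\]
has $N$ disjoint rings.
\end{lemma}

\begin{proof}
Adding lines if necessary, let the vertical lines be $s=s_k$, with $s_1<\dots<s_K$. Choose $s_0<s_1$ and $s_{K+1}>s_K$ so that the traces lie in $s_0<s<s_{K+1}$. For a large parameter $R$ and for $r>0$, put
\[\phi(r)=s_0+\sum_{k=0}^K(s_{k+1}-s_k)\frac{r}{r+R^{2k}},\qquad \vartheta_k(r)=\frac{r}{r+R^{2k-1}}\quad(1\leqslant k\leqslant K).\]
The map $\phi$ is an analytic diffeomorphism from $(0,\infty)$ onto $(s_0,s_{K+1})$.

If $r\leqslant R^{2k-1/2}$, then $\phi(r)\leqslant s_k+O(R^{-1/2})$. If $r\geqslant R^{2k-3/2}$, then $\phi(r)\geqslant s_k-O(R^{-1/2})$. Hence, given $\eta>0$ and for $R$ large, we have
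\[\vartheta_k\geqslant1-R^{-1/2}\ \text{ where }\phi\geqslant s_k+\eta,\qquad \vartheta_k\leqslant R^{-1/2}\ \text{ where }\phi\leqslant s_k-\eta.\]
Set $\vartheta_0=1$, $\vartheta_{K+1}=0$ and $\chi_k=(\vartheta_k-\vartheta_{k+1})\circ\phi^{-1}$ for $0\leqslant k\leqslant K$. The functions $\chi_k$ are nonnegative and their sum is $1$. As $R\to\infty$, the function $\chi_k$ tends to zero uniformly outside any neighborhood of $[s_k,s_{k+1}]$.

Define $\tilde\phi$ and $\tilde\chi_l$ in the same way for the variable $t$. Let $Y_{kl}$ be the polynomial field on the cell $(k,l)$, and consider
\[Y_R=\sum_{k,l}\chi_k(s)\,\tilde\chi_l(t)\,Y_{kl}(s,t).\]
Up to an error that tends to zero uniformly, $Y_R(z)$ is a convex combination of the vectors $Y_{kl}(z)$ for the cells within distance $\eta$ of $z$. Since $\eta$ is arbitrary, both hypotheses of Lemma~\ref{LemRing}(ii) hold. We fix $R$ so that $Y_R$ has $N$ disjoint rings.

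In the coordinates $(r,\tilde r)$ given by $s=\phi(r)$ and $t=\tilde\phi(\tilde r)$, this field is rational. Indeed, the denominator $D$ of $\phi$ has degree $K+1$, and $\phi'=E/D^2$ with $\deg E\leqslant2K$. The functions $\vartheta_k$ have a common denominator $F$ of degree $K$. The polynomials $D,E,F$ are positive for $r>0$, and so are their analogues $\tilde D,\tilde E,\tilde F$ for $\tilde r>0$. Let $\Xi_1,\Xi_2$ be the components of $F\tilde FD^a\tilde D^b\,Y_R(\phi,\tilde\phi)$. They are polynomials of bidegree at most $(K+(K+1)a,\,K+(K+1)b)$. After multiplication by the positive function $E\tilde EF\tilde FD^a\tilde D^b$, the transformed field becomes
\[\dot r=D^2\tilde E\,\Xi_1,\qquad \dot{\tilde r}=\tilde D^2E\,\Xi_2,\]
which has the stated bidegree.
\end{proof}

The substitution in the next proof comes from \cite[Lemma~6]{Lun}.

\begin{lemma}\label{LemFold}
If a polynomial field of bidegree at most $(a,b)$, with $a,b\geqslant1$, has $N$ disjoint rings, then
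\[N\leqslant\HH\big(3\sqrt{(a+2)(b+2)}\big).\]
\end{lemma}

\begin{proof}
Let the field be $(F,G)$. By symmetry we may assume that $a\geqslant b$. Put $k=\lceil\sqrt{a/(b+2)}\,\rceil$. For $\delta>0$, define $F_\delta(x,y)$ and $G_\delta(x,y)$ by making in $F$ and $G$ the replacements
\[s^{kp+q}\,t^j\longmapsto y^p\,x^q\left(\frac{y-x^k}{\delta}\right)^j,\qquad 0\leqslant q<k.\]
The polynomial field
\[\dot x=F_\delta,\qquad \dot y=kx^{k-1}F_\delta+\delta G_\delta\]
has degree at most
\[\frac ak+k(b+2)\leqslant2\sqrt{a(b+2)}+b+2\leqslant3\sqrt{(a+2)(b+2)}.\]
In the global coordinates $s=x$ and $t=(y-x^k)/\delta$ it reads $\dot s=F_\delta$, $\dot t=G_\delta$. Since $y=s^k+\delta t$, it converges to $(F,G)$ uniformly on compact sets as $\delta\to0$. Lemma~\ref{LemRing} finishes the proof.
\end{proof}

We now choose coordinates adapted to the Newton polygon.

\begin{lemma}\label{LemBox}
Let $V=V(X)\geqslant1$. There are a basis $\lambda,\mu$ of $\Lambda(X)$, a point $\alpha^0\in\Z^2$ and integers $1\leqslant w\leqslant\ell$ such that $\ell w\leqslant4V$ and
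\[S(X)\subset\{\alpha^0+i\lambda+j\mu\colon i,j\in\Z,\ 0\leqslant i\leqslant\ell,\ 0\leqslant j\leqslant w\}.\]
\end{lemma}

\begin{proof}
In coordinates $(i,j)$ given by any basis of $\Lambda(X)$, a translate of $N(X)$ is a lattice polygon of area $V/2$. Choose the basis so that the vertical width $w$ is as small as possible. Let $p_0$ be a lowest vertex and $p_1$ a highest one. After an integral shear, their abscissas differ by at most $w/2$.

Let $h$ be the length of a longest horizontal chord. The polygon contains the convex hull of this chord, $p_0$ and $p_1$, so $hw\leqslant V$. Every point of the polygon is within horizontal distance $h$ of the segment $p_0p_1$. Hence the horizontal width satisfies $\ell\leqslant2h+w/2$. By minimality $w\leqslant\ell$. Therefore $\ell\leqslant4h$ and $\ell w\leqslant4V$.
\end{proof}

For $\sigma\in\{\pm1\}^2$, let $\mathcal Q_\sigma$ be the open quadrant where $\sigma_1x>0$ and $\sigma_2y>0$. The functions
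\[u=|x|^{\lambda_1}|y|^{\lambda_2},\qquad v=|x|^{\mu_1}|y|^{\mu_2}\]
map each $\mathcal Q_\sigma$ diffeomorphically onto $(0,\infty)^2$. Put $\omega=|x|^{\alpha^0_1}|y|^{\alpha^0_2}$. On $\mathcal Q_\sigma$ each monomial $x^{\alpha_1}y^{\alpha_2}$ with $\alpha\in S(X)$ equals $\pm\omega u^iv^j$. Moreover, $x\partial_x$ and $y\partial_y$ are constant combinations of $u\partial_u$ and $v\partial_v$. Hence
\begin{equation}\label{Chart}
X=\omega\left(uA_\sigma(u,v)\frac{\partial}{\partial u}+vB_\sigma(u,v)\frac{\partial}{\partial v}\right)\quad\text{on }\mathcal Q_\sigma,
\end{equation}
where $A_\sigma$ and $B_\sigma$ are polynomials of bidegree at most $(\ell,w)$.

We also need to describe $X$ on the axes. Since $\lambda\neq0$, after interchanging $x$ and $y$ if necessary we assume that $\lambda_2\neq0$. The monomials of $P(0,y)$ correspond to the points of $S(X)$ with $\alpha_1=-1$, and on these points $i\lambda_1+j\mu_1$ is constant. So they have distinct $j$ if $\lambda_1\neq0$, and distinct $i$ if $\lambda_1=0$. Put
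\begin{equation}\label{Edge}
e=w\ \text{ if }\lambda_1\neq0,\qquad e=\ell\ \text{ if }\lambda_1=0.
\end{equation}
By Descartes' rule, $P(0,y)$ either vanishes identically or has at most $e$ roots on each open half-axis. In the same way, $Q(x,0)$ either vanishes identically or has at most $w$ roots on each open half-axis.

Call \emph{exceptional} the origin and the nonzero roots of these two polynomials on their respective axes, ignoring a polynomial that vanishes identically. The number of exceptional points is at most
\begin{equation}\label{Exc}
2\ell+2w+1\leqslant2\ell w+3.
\end{equation}
If one of the two polynomials vanishes identically, then its axis is invariant and no periodic orbit meets it. Consequently, a periodic orbit with no exceptional point is transversal to both axes.

The following proposition is the main step.

\begin{proposition}\label{PropGlue}
Let $V(X)\geqslant1$, let $\ell$ and $w$ be as in Lemma~\ref{LemBox}, and suppose that $X$ has at least $N$ limit cycles. Then there is a grid field with at most $10$ lines in each direction, of bidegree at most $(6\ell,6w)$ or $(6w,6\ell)$, that has at least $(N-2\ell w-3)/2$ disjoint rings.
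\end{proposition}

\begin{proof}
By \eqref{Exc}, at least $N-2\ell w-3$ of the given cycles contain no exceptional point. We keep only these. Let $\mathcal K$ be a compact neighborhood of their union that does not contain the origin, such that $P\neq0$ on $\mathcal K\cap\{x=0\}$ and $Q\neq0$ on $\mathcal K\cap\{y=0\}$.

\smallskip
\noindent\emph{Step 1: from cycles to rings.}
Choose $0<c<1$ so that each cycle has a point in an open quadrant with $c<u,v<1/c$. Let $\beta(u)=(u-c)^2(u-1/c)^2$ on $[c,1/c]$, and let $\beta=0$ elsewhere. Define
\[T=\pm\,\omega\,\beta(u)\beta(v)\left(-uB_\sigma\frac{\partial}{\partial u}+vA_\sigma\frac{\partial}{\partial v}\right)\quad\text{on }\mathcal Q_\sigma,\]
where the sign is that of the Jacobian of $(u,v)$ on $\mathcal Q_\sigma$. This field vanishes near the axes, so it extends by zero to a $C^1$ field on $\R^2$. By \eqref{Chart}, $\det(X,T)$ is a positive multiple of $\beta(u)\beta(v)(A_\sigma^2+B_\sigma^2)$ on $\mathcal Q_\sigma$.

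Lemma~\ref{LemRot} gives a field $X'=X+\varepsilon T$ with $M\geqslant(N-2\ell w-3)/2$ disjoint rings. Their traces lie in the interior of $\mathcal K$, and their arcs $\Sigma$ lie in open quadrants. In the coordinates $(u,v)$, the field $X'/\omega$ on $\mathcal Q_\sigma$ is a grid field of bidegree at most $(\ell+5,w+5)$, with two lines in each direction.

\smallskip
\noindent\emph{Step 2: removing the axes.}
By compactness there are $b>1$ and $0<\delta<1/b$ with the following properties. Every point of $\mathcal K$ with $|x|\leqslant\delta$ lies in
\[E_1=\{|x|\leqslant\delta,\ 1/b\leqslant|y|\leqslant b\}.\]
For every such point $(x,y)$, the function $P$ has a constant sign on the segment $[-\delta,\delta]\times\{y\}$, and $|P|$ is bounded below there by a fixed positive number. The same holds with $x,y,P$ replaced by $y,x,Q$, for a set $E_2$. The sets $E_1$ and $E_2$ are disjoint.

In the coordinates $(\log u,\log v)$ of any open quadrant, $E_k$ is a half-strip of bounded width with direction $-(\lambda_k,\mu_k)$. Choose $\kappa>0$ so that neither direction points at a corner of the rectangles
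\[\Pi_L=\{|\log u|\leqslant L,\ |\log v|\leqslant\kappa L\}.\]
There is one copy of $\Pi_L$ in each quadrant. For large $L$, the interiors of these copies contain the arcs $\Sigma$, the support of $T$ and the closure of $\mathcal K\setminus(E_1\cup E_2)$. Moreover, $\partial\Pi_L\cap E_k$ is a segment $I_k$ in the interior of one side of $\Pi_L$.

One of the monomials $u,v$ is constant on $I_1$, and this monomial involves $x$. So $I_1$ is a graph $|x|=c_L|y|^\theta$, where $\theta$ is independent of $L$ and $c_L\to0$. The other monomial is a strictly monotone function of $|y|$ on $I_1$. We record that
\begin{equation}\label{Side}
\text{if $\lambda_1=0$, then $v$ is constant on $I_1$ and the coordinate along $I_1$ is $u$.}
\end{equation}
The part of $E_1$ outside the four rectangles is the band $|x|<c_L|y|^\theta$. Its boundary graphs converge to segments of the $y$-axis in the $C^1$ sense. Thus, for large $L$, an orbit in $\mathcal K$ that reaches this band crosses it transversally, in the direction given by the sign of $P(0,y)$. In doing so it changes $y$ by $O(c_L)$. The same statements hold for $E_2$.

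Now replace each passage across the first band by the jump $(x,y)\mapsto(-x,y)$, and each passage across the second band by the jump $(x,y)\mapsto(x,-y)$. A jump changes the quadrant and preserves $(u,v)$. The orbit arcs of the rings cross the axes a bounded number of times. Therefore, as $L\to\infty$, the orbit arcs and the return maps of the system with jumps converge uniformly to those of $X'$.

We fix $L$ so large that the system with jumps still has $M$ return maps satisfying (a) and (b), with disjoint traces contained in $\mathcal K$. It remains to realize the jumps by orbits of a grid field.

\smallskip
\noindent\emph{Step 3: reassembling the quadrants.}
Let $s,t$ be the coordinates $u,v$ taken in a suitable order, each multiplied by $\pm1$ and translated. We choose them so that
\[\Pi_L=[s_1,s_2]\times[t_1,t_2],\qquad 0<t_1<t_2<s_1,\]
and $I_1$ lies on the left side $s=s_1$. By the choice of the sign of $t$, we can also arrange that one of the following holds:
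\begin{enumerate}[label=(\Alph*)]
\item $I_2$ lies on the bottom side;
\item $I_2$ lies on the right side;
\item $I_2$ lies on the left side, below $I_1$.
\end{enumerate}
Put $t_*=0$ in cases (A) and (B). In case (C), let $t_*$ be a height strictly between $I_2$ and $I_1$.

We place the copy of $\Pi_L$ that comes from $\mathcal Q_\sigma$ in a new plane by the map $(s,t)\mapsto(\sigma_1s,\sigma_2t)$. On it we let $Y$ be the image of $X'/\omega$. A jump across the first band now joins two points that are mirror images in the line $s=0$. A jump across the second band joins two points that are mirror images in the line $t=0$.

On the regions $\{|s|<s_1,\ \pm t>t_*\}$ we put
\[Y=(p_\pm(t),0).\]
The height along $I_1$ is a strictly monotone function of $|y|$, and $P(0,y)$ has at most $e$ roots on each half-axis. So we can choose polynomials $p_\pm$ of degree at most $e$ that have the sign of $P(0,y)$ at every height where a trace jumps. The horizontal orbits of $Y$ then perform these jumps in the correct direction.

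For the second band we distinguish the three cases.
\begin{enumerate}[label=(\Alph*)]
\item On $\{s_1<\pm s<s_2,\ |t|<t_1\}$ we put $Y=(0,q_\pm(s))$.
\item On $\{\pm s>s_2\}$ we put
\[Y=q_\pm\big((s\mp s_2)^2+t^2\big)\,(-t,\,s\mp s_2).\]
\item On $\{0<\pm s<s_1,\ |t|<t_*\}$ we use the formula of (B), with $s_1$ in place of $s_2$.
\end{enumerate}
In case (A) the orbits are vertical segments. In cases (B) and (C) they are half circles, which meet the sides of the rectangles orthogonally. In case (C) the half circles that we need have radius less than $t_*<s_1$, so they stay in their region. In all three cases these orbits join mirror points, and the argument of $q_\pm$ is a strictly monotone function of $|x|$ along $I_2$. Since $Q(x,0)$ has at most $w$ roots on each half-axis, polynomials $q_\pm$ of degree at most $w$ give every jump its correct direction. On all the remaining cells we put $Y=0$.

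The ends of the inserted segments and half circles are crossing points of $Y$. All the other points of the resulting orbit arcs are regular. Two inserted arcs are disjoint unless they have the same ends. The return maps of $Y$ are those of the system with jumps. Hence $Y$ has $M$ disjoint rings.

The vertical lines of $Y$ are $s=0,\pm s_1,\pm s_2$ and four lines coming from $\beta$. The horizontal lines are $t=\pm t_*,\pm t_1,\pm t_2$ and four lines coming from $\beta$. In the variable that corresponds to $u$, the degree of $Y$ is at most $\max\{\ell+5,2w+1\}\leqslant6\ell$. By \eqref{Edge} and \eqref{Side}, the polynomials $p_\pm$ can have degree larger than $w$ only if $t$ corresponds to $u$. So, in the variable that corresponds to $v$, the degree is at most $\max\{w+5,2w+1\}\leqslant6w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
Suppose first that $V(X)=0$. Then $p\alpha_1+q\alpha_2$ is constant on $S(X)$ for some $(p,q)\neq(0,0)$. The flow $(x,y)\mapsto(e^{p\tau}x,e^{q\tau}y)$ takes $X$ to positive multiples of $X$, so it takes periodic orbits to periodic orbits. A limit cycle would therefore be invariant under this flow. This is impossible, because it contains a point with $xy\neq0$, and the orbit of such a point under the flow is unbounded.

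Now let $V=V(X)\geqslant1$, and let $N\leqslant\pi(X)$ be finite. Proposition~\ref{PropGlue} and Lemma~\ref{LemSmooth}, with $K=10$, give a polynomial field with at least $(N-2\ell w-3)/2$ disjoint rings. Up to the order of the variables, its bidegree is at most $(99\ell,99w)$. We have
\[3\sqrt{(99\ell+2)(99w+2)}\leqslant303\sqrt{\ell w}\leqslant606\sqrt V.\]
So Lemma~\ref{LemFold} gives
\[N\leqslant2\HH(n)+8V+3,\qquad n=\lfloor606\sqrt V\rfloor.\]
Let $k=\lceil4\sqrt V\rceil$. Since $\HH(3)\geqslant1$, inequality \eqref{Cheb} yields
\[\HH(n)\geqslant\HH(4k-1)\geqslant16V\geqslant8V+3.\]
Using \eqref{Cheb} once more,
\[N\leqslant3\HH(n)\leqslant\HH(2n+1)\leqslant\HH\big(1300\sqrt V\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
By Scott's theorem \cite{Scott}, a convex lattice polygon with $g\geqslant1$ interior lattice points has at most $2g+7$ lattice points on its boundary. Together with Pick's formula this gives
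\begin{equation}\label{Pick}
V(X)\leqslant2\operatorname{Area}N(X)\leqslant4g(X)+5\leqslant9g(X)\qquad\text{if }g(X)\geqslant1.
\end{equation}
The upper bound now follows from Theorem~\ref{Main1}.

For the lower bound, let $X\neq0$ have degree at most $n=\lfloor\sqrt g\rfloor-2$. The field $(1+x^2)(1+y^2)X$ has the same limit cycles as $X$. Its Newton polygon is $N(X)+[0,2]^2$, which is contained in $[-1,n+2]^2$. So it has at least one interior lattice point, and at most $(n+2)^2\leqslant g$ of them.

Finally, given $N\geqslant1$, consider
\[\dot x=y-1+\varepsilon\sum_{k=0}^Nc_k\frac{x^{2k+1}}{2k+1},\qquad \dot y=-xy.\]
The support lies on the two lines $\alpha_2=0$ and $\alpha_2=1$, so $g(X)=0$. In the coordinates $x$ and $z=\ln y$, this system is a perturbation of the Hamiltonian center with $H=x^2/2+e^z-z-1$. Up to sign, its Poincar\'e--Pontryagin function is
\[I(h)=\sum_{k=0}^Nc_kI_k(h),\qquad I_k(h)=\iint_{H\leqslant h}x^{2k}\,dx\,dz.\]
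As $h\to0^+$ we have $I_k(h)\sim C_kh^{k+1}$ with $C_k>0$. Choose the $c_k$ with alternating signs and with $|c_0|\ll|c_1|\ll\dots\ll|c_N|$. Then $I$ changes sign at least $N$ times, and so the system has at least $N$ limit cycles for small $\varepsilon\neq0$. Hence $\HH^N(0)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Coro1}]
Statement (i) follows from Theorem~\ref{Main2}. For (ii), an invertible affine map multiplies the area of the convex hull and the covolume of the difference lattice by the same factor. So $V(X)$ is the normalized area of one of the finitely many subsets of $S_0$, and Theorem~\ref{Main1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main3}]
Let $\mathcal A$ be a period annulus, and let $D$ be the intersection of the closed discs bounded by its orbits. The compact invariant set $\partial D$ contains a singularity of $X$. Otherwise, by the Poincar\'e--Bendixson Theorem, it would contain a periodic orbit accumulated by orbits of $\mathcal A$. By analyticity of the return map this orbit would belong to $\mathcal A$, which is disjoint from $D$.

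Let $C(\mathcal A)$ be a connected component of the singular set that meets $\partial D$. It is compact, and every orbit of $\mathcal A$ surrounds it. Distinct annuli give distinct components. Indeed, two annuli that surround the same component are nested, and an orbit of the inner one separates this component from the set $\partial D$ of the outer one.

If $C(\mathcal A)$ meets an axis, then so do the orbits of $\mathcal A$. That axis is then not invariant, and so $C(\mathcal A)$ contains an exceptional point. By \eqref{Exc} there are at most $2\ell w+3$ such components.

Each of the other components lies in some $\mathcal Q_\sigma$. By \eqref{Chart} it is a compact component of the zero set of $f=A_\sigma^2+B_\sigma^2$ in $(0,\infty)^2$. Choose disjoint compact neighborhoods $\Omega$ of these components in $(0,\infty)^2$, with $f>0$ on their boundaries. Let $\varepsilon>0$ be a regular value of $f$ that is smaller than its minimum on those boundaries.

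A leftmost and a rightmost point of $\Omega\cap\{f\leqslant\varepsilon\}$ are two solutions of
\[f-\varepsilon=0,\qquad \frac{\partial f}{\partial v}=0.\]
They are isolated among the complex solutions. Otherwise the curve $f=\varepsilon$, which is smooth at these points, would contain a vertical line, and this line would meet $\partial\Omega$. Both equations have bidegree at most $(2\ell,2w)$. By Bernstein's theorem \cite{Ber}, they have at most $8\ell w$ isolated solutions in $(\mathbb C^*)^2$. So each quadrant contains at most $4\ell w$ components.

In total there are at most $18\ell w+3\leqslant75\,V(X)$ period annuli. The bound in terms of $g(X)$ follows from \eqref{Pick}.

For the last claim, take the Hamiltonian $y^2+2yT_k(x)=(y+T_k(x))^2-T_k(x)^2$. It has a nondegenerate minimum over each of the $k-1$ critical points of $T_k$. The support of its vector field lies on the lines $\alpha_2=0$ and $\alpha_2=1$, so $g(X)=0$.
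\end{proof}

\section{Further thoughts}\label{Sec4}

The Newton polygon variant turns out to be Hilbert's problem with a different parameter. In particular, any effective upper bound for $\HH$ would give one for $\HH^N(g)$, $g\geqslant1$.

The monomial variant may be a different problem, and we have not proved that $\HH^M(m)$ is finite, even for $m=4$. Theorem~\ref{Main1} shows where the difficulty lies. Suppose that the Hilbert numbers are finite and that a sequence of fields with $m$ monomials has unboundedly many limit cycles. Then its normalized areas must be unbounded. For a support of four points that spans the plane, with primitive affine relation $\sum c_i\alpha^i=0$, $\sum c_i=0$, the normalized area is $\frac12\sum|c_i|$. The first open case is therefore that of four exponents whose affine relation has unbounded height. Our method does not reach it, because it needs two monomials of which all the others are products with bounded exponents, up to a common factor.

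\end{document}
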